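# Monotonic determinacy without Datalog rewritability: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt, Kikot, Ostropolski-Nalewaja and Romero showed that a Monadic Datalog query can be monotonically determined by unions of conjunctive queries and still have no Datalog rewriting over them. We give a short, self-contained proof, with a query of six rules and only one non-atomic view. Monotonic determinacy holds because every finite tournament has a king. Rewritability fails because a vertex of out-degree at most $k$ reaches at most $k^2$ vertices in two steps. The same scheme gives a short proof of their undecidability theorem.

## 1 Introduction

A query is *monotonically determined* over a set of views if enlarging the view image never destroys an answer. This is necessary for the query to be computable from the views by a Datalog program. In several settings it is also sufficient:

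- for conjunctive queries (CQs) and CQ views, where the rewriting is even a CQ [10];
- for Datalog queries and CQ views [5];
- for regular path queries and views [7];
- for Datalog queries and frontier-guarded Datalog views, and for unions of CQs (UCQs) and arbitrary Datalog views [3].

Benedikt, Kikot, Ostropolski-Nalewaja and Romero [3] proved that sufficiency fails already for Monadic Datalog (MDL) queries and UCQ views. This theorem marks the limit of their positive results, and we take it as the main theorem of their paper.

Their proof, in the arXiv version to which we refer throughout, has three stages. It first encodes tiling problems as queries and views. It then adapts a parity construction from [1] to build a tiling problem that has no solution but passes every bounded pebble test on large grids. Finally, it uses tree decompositions to transfer these approximate tilings to unravellings of view images. The theorem is quoted in later work [2], and we know of no proof by another route.

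**Example 1.** Let $\mathsf{On}$ be a nullary relation, and let $Q$ be $(\mathsf{On}\wedge\exists x\,\mathsf{Node}(x))\vee\exists x\,\mathsf{Arc}(x,x)$. Suppose the views reveal $\mathsf{Node}$, $\mathsf{Arc}$ and

$$S(x,y):=(\mathsf{On}\wedge \mathsf{Node}(x)\wedge \mathsf{Node}(y))\vee \mathsf{Arc}(x,y)\vee \mathsf{Arc}(y,x).$$

If there are nodes and $S$ holds on all pairs of them, then either $\mathsf{On}$ holds or the nodes carry a tournament with loops. Either way $Q$ is true. Here $Q$ has the rewriting $\exists x\,S(x,x)$, since a loop can be found by inspecting one node. Our counterexample replaces "there is a loop" by a property of tournaments that cannot be established by inspecting boundedly many nodes at a time.

**Our results.** We reprove the non-rewritability theorem [3, Theorem 8] in full (Theorem 2). In our example all relations have arity at most two, and every view but one is atomic. We also reprove the undecidability of monotonic determinacy for MDL queries and UCQ views [3, Theorem 6] (Theorem 1). The other results of [3] are not revisited.

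**Techniques.** The property we use is the existence of a *king*, a vertex that reaches every vertex in two steps (Landau [9]). An MDL query can test for a king over the elements of a chain. A Datalog program with $k$ variables per rule can be misled by a digraph of out-degree at most $k$, which has no king over a long chain. The proof of Theorem 2 needs no tilings, parity arguments or tree decompositions, and it relies on no cited result.

Several ingredients are borrowed. From [3] we take the disjunctive view with a product as one disjunct, and the naming of pairs by fresh elements. A query of the form $(\mathsf{On}\wedge P)\vee P'$, with $\mathsf{On}$ hidden from the views, goes back to Duschka and Genesereth [5] and is used in [3] for other lower bounds. Claim 2 is an instance of the pebble-game argument of Kolaitis and Vardi [8]. Its strategy, which answers with a new element pointing to all remembered ones, resembles width lower bounds for the ordering principle [4]. What is new is the use of kings, together with putting the hidden relation inside the product view. The latter removes all the auxiliary views of [3].

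**Organization.** Section 2 fixes notation and Section 3 proves a lemma common to both theorems. Section 4 treats undecidability. Section 5, which is independent of Section 4, proves the main theorem. Section 6 concludes, and an appendix covers finite instances.

## 2 Preliminaries

An *instance* is a finite or infinite set of facts over a finite relational schema. We write $\varphi(\mathcal I)$ for the output of a query $\varphi$ on an instance $\mathcal I$.

**Datalog.** A Boolean Datalog query is a finite set of rules $A(\bar x)\leftarrow B_1(\bar y_1),\dots,B_r(\bar y_r)$, in which every head variable occurs in the body. Relations that occur in heads are *intensional* and lie outside the input schema. One of them is the nullary relation $\mathsf{Goal}$. The query holds in $\mathcal I$ if $\mathsf{Goal}$ has a finite derivation from the facts of $\mathcal I$. Such queries are preserved when facts are added. The query is in MDL if all intensional relations other than $\mathsf{Goal}$ are unary.

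**Views, determinacy, and rewritability.** A finite set $\mathbf V$ of views associates a defining query with each view relation. Evaluating the definitions on $\mathcal I$ gives the *view image* $\mathbf V(\mathcal I)$. An *atomic* view copies one base relation, and we give it the name of that relation.

A Boolean query $Q$ is *monotonically determined* over $\mathbf V$ if $\mathcal I\models Q$ and $\mathbf V(\mathcal I)\subseteq\mathbf V(\mathcal I')$ together imply $\mathcal I'\models Q$. A query $R$ over the view relations is a *rewriting* of $Q$ if, for every $\mathcal I$, we have $\mathbf V(\mathcal I)\models R$ exactly when $\mathcal I\models Q$.

## 3 Between entailment and monotonic determinacy

**A hidden switch.** Fix a schema $\sigma$. Over $\sigma$, take Boolean MDL queries $P$ and $P'$, a CQ $\beta(x,y)$, and a UCQ $\varphi(x,y)$. Let $\mathsf{On}\notin\sigma$ be nullary, and put

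$$Q:=(\mathsf{On}\wedge P)\vee P'.$$

This is an MDL query: add $\mathsf{On}$ to the goal rules of $P$ and take the union of the two programs, keeping their unary intensional relations disjoint. Let $\mathbf V$ consist of an atomic view for each relation of $\sigma$, together with the UCQ view

$$S(x,y):=(\mathsf{On}\wedge\beta(x,y))\vee\varphi(x,y).$$

**Lemma 1.** *$Q$ is monotonically determined over $\mathbf V$ if and only if the following holds:*

> $(*)$ *whenever $\mathcal I\subseteq\mathcal I'$ are $\sigma$-instances with $\mathcal I\models P$ and $\beta(\mathcal I)\subseteq\varphi(\mathcal I')$, we have $\mathcal I'\models P'$.*

*Proof.* Assume $(*)$, and let $\mathcal I\models Q$ and $\mathbf V(\mathcal I)\subseteq\mathbf V(\mathcal I')$. Because of the atomic views, every $\sigma$-fact of $\mathcal I$ is in $\mathcal I'$, so $P$ and $P'$ pass from $\mathcal I$ to $\mathcal I'$. The only case left is that $\mathcal I\models \mathsf{On}\wedge P$ and $\mathsf{On}\notin\mathcal I'$. The inclusion of the $S$-views then gives $\beta(\mathcal I)\subseteq\varphi(\mathcal I')$. Applying $(*)$ to the $\sigma$-parts of the two instances gives $\mathcal I'\models P'$.

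Conversely, let $\mathcal I,\mathcal I'$ satisfy the hypotheses of $(*)$. Then $\mathcal I\cup\{\mathsf{On}\}$ satisfies $Q$, and its view image is contained in $\mathbf V(\mathcal I')$. Monotonic determinacy gives $\mathcal I'\models Q$. Since $\mathsf{On}\notin\mathcal I'$, this means $\mathcal I'\models P'$. ∎

**Chains.** Let $\mathsf{Node},\mathsf{First},\mathsf{Last}$ be unary and $\mathsf{Next}$ binary. A *chain* in an instance is a sequence $c_0,\dots,c_m$ of elements of $\mathsf{Node}$, possibly with repetitions, such that $\mathsf{First}(c_0)$, $\mathsf{Last}(c_m)$, and $\mathsf{Next}(c_{i-1},c_i)$ for $1\le i\le m$. The following MDL query $\mathsf{Chain}$ holds exactly when there is a chain:

$$
\begin{array}{lrcl}
(1)&L(y)&\leftarrow&\mathsf{First}(y),\ \mathsf{Node}(y)\\
(2)&L(y')&\leftarrow&L(y),\ \mathsf{Next}(y,y'),\ \mathsf{Node}(y')\\
(3)&\mathsf{Goal}&\leftarrow&L(y),\ \mathsf{Last}(y).
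\end{array}
$$

## 4 A lower bound on testing monotonic determinacy

A *tiling problem* consists of a finite nonempty set of tiles, binary relations $HC,VC$ on the tiles, and sets of tiles $IT,FT$. A *solution* is a map $\tau$ from some rectangle $\{0,\dots,n\}\times\{0,\dots,m\}$ to tiles such that $\tau(0,0)\in IT$, $\tau(n,m)\in FT$, and

$$(\tau(i,j),\tau(i+1,j))\in HC,\qquad(\tau(i,j),\tau(i,j+1))\in VC$$

wherever these are defined. Existence of a solution is undecidable, by the standard encoding of Turing machine runs as tilings (see [6]). The reduction in [3] starts from the same problem.

**Theorem 1** ([3, Theorem 6]). *It is undecidable whether a given MDL query is monotonically determined over a given set of UCQ views.*

*Proof.* Given a tiling problem, let $\sigma$ contain two copies of the chain relations, marked $1$ and $2$, and a binary relation $T_t$ for each tile $t$. Put

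$$P:=\mathsf{Chain}_1\wedge\mathsf{Chain}_2,\qquad \beta(x,y):=\mathsf{Node}_1(x)\wedge\mathsf{Node}_2(y),\qquad\varphi(x,y):=\bigvee_t T_t(x,y).$$

Let $P'$ be the union of the following Boolean CQs:

$$
\begin{array}{ll}
T_s(x,y),\ \mathsf{Next}_1(x,x'),\ T_t(x',y)&\text{for }(s,t)\notin HC,\\
T_s(x,y),\ \mathsf{Next}_2(y,y'),\ T_t(x,y')&\text{for }(s,t)\notin VC,\\
\mathsf{First}_1(x),\ \mathsf{First}_2(y),\ T_t(x,y)&\text{for }t\notin IT,\\
\mathsf{Last}_1(x),\ \mathsf{Last}_2(y),\ T_t(x,y)&\text{for }t\notin FT.
\end{array}
$$

By Lemma 1, it suffices to show that $(*)$ fails exactly when there is a solution.

Suppose $\mathcal I\subseteq\mathcal I'$ violate $(*)$. Take a 1-chain $a_0,\dots,a_n$ and a 2-chain $b_0,\dots,b_m$ in $\mathcal I$. For each $(i,j)$ choose a tile $\tau(i,j)$ with $T_{\tau(i,j)}(a_i,b_j)\in\mathcal I'$. Since $P'$ is false in $\mathcal I'$, the map $\tau$ is a solution.

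Conversely, given a solution $\tau$, let $\mathcal I=\mathcal I'$ consist of two such chains on pairwise distinct elements, together with the facts $T_{\tau(i,j)}(a_i,b_j)$. This pair violates $(*)$. ∎

## 5 Non-rewritability

**Kings.** We need Landau's observation [9] in a form that allows loops.

**Lemma 2.** *Let $\to$ be a relation on a finite nonempty set $C$ such that $x\to y$ or $y\to x$ for all $x,y\in C$, including $x=y$. Then there is $x\in C$ such that for every $y\in C$ some $w\in C$ satisfies $x\to w\to y$.*

*Proof.* Choose $x$ for which $N(x):=\{w\in C: x\to w\}$ is largest. Suppose no $w\in N(x)$ has $w\to y$. Then $y\to w$ for every $w\in N(x)$, so $N(x)\subseteq N(y)$. Since $y\to y$, we also have $y\in N(y)\setminus N(x)$. This contradicts the choice of $x$. ∎

**Theorem 2** ([3, Theorem 8]). *Some MDL query is monotonically determined over a set of UCQ views and has no Datalog rewriting over them.*

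**The query and the views.** Let $\sigma$ consist of the chain relations and binary relations $\mathsf{Arc},\mathsf{Row},\mathsf{Col}$. We abbreviate $\mathsf{Row}(z,x)\wedge\mathsf{Col}(z,y)$ as $\mathsf{Cell}(z,x,y)$, and call such a $z$ a *cell* for $(x,y)$. Cells let a unary predicate remember a candidate king $x$ while $y$ moves along a chain. Define the MDL query $\mathsf{King}$ by

$$
\begin{array}{lrcl}
(4)&K(z)&\leftarrow&\mathsf{Cell}(z,x,y),\ \mathsf{First}(y)\\
(5)&K(z')&\leftarrow&K(z),\ \mathsf{Cell}(z,x,y),\ \mathsf{Next}(y,y'),\ \mathsf{Cell}(z',x,y'),\ \mathsf{Arc}(x,w),\ \mathsf{Arc}(w,y')\\
(6)&\mathsf{Goal}&\leftarrow&K(z),\ \mathsf{Cell}(z,x,y),\ \mathsf{Last}(y).
\end{array}
$$

Let $Q:=(\mathsf{On}\wedge\mathsf{Chain})\vee\mathsf{King}$. Let $\mathbf V$ consist of the atomic views for $\sigma$ and the view

$$
\begin{array}{rcl}
S(x,y)&\leftarrow&\mathsf{On},\ \mathsf{Node}(x),\ \mathsf{Node}(y)\\
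S(x,y)&\leftarrow&\mathsf{Cell}(z,x,y),\ \mathsf{Arc}(x,y)\\
S(x,y)&\leftarrow&\mathsf{Cell}(z,x,y),\ \mathsf{Arc}(y,x).
\end{array}
$$

This is the setting of Lemma 1, with $P=\mathsf{Chain}$, $P'=\mathsf{King}$, $\beta=\mathsf{Node}(x)\wedge\mathsf{Node}(y)$, and $\varphi$ given by the last two rules for $S$.

*Proof of Theorem 2.* **Monotonic determinacy.** We check $(*)$. Let $\mathcal I\subseteq\mathcal I'$ satisfy its hypotheses, let $c_0,\dots,c_m$ be a chain in $\mathcal I$, and put $C=\{c_0,\dots,c_m\}$. In $\mathcal I'$, every pair $(x,y)\in C^2$ has a cell $z_{x,y}$ and satisfies $\mathsf{Arc}(x,y)$ or $\mathsf{Arc}(y,x)$. Take $x\in C$ as in Lemma 2. Rule (4) derives $K(z_{x,c_0})$, rule (5) derives $K(z_{x,c_1}),\dots,K(z_{x,c_m})$ in turn, and rule (6) derives $\mathsf{Goal}$. Hence $\mathcal I'\models\mathsf{King}$.

**No Datalog rewriting.** Suppose $R$ is a Datalog rewriting, with at most $k\ge1$ variables in each rule. Put $n=k^2+1$. Let $\mathcal I$ consist of $\mathsf{On}$ and the facts of the chain $0,1,\dots,n$. Then $\mathcal I\models Q$, so $\mathbf V(\mathcal I)\models R$. We construct $\mathcal I'$ with $\mathcal I'\not\models Q$ and $\mathbf V(\mathcal I')\models R$, which is a contradiction.

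Build a digraph in countably many stages, starting from the empty one. At each stage, for every set $X$ of fewer than $k$ existing vertices and every $i\in\{0,\dots,n\}$, add a new vertex of *level* $i$, with a loop and an arc to each member of $X$. The resulting digraph has two properties.

- **(a)** Every vertex has at most $k$ out-neighbours, so it reaches at most $k^2$ vertices by walks of length two.
- **(b)** For every set $X$ of fewer than $k$ vertices and every $i\in\{0,\dots,n\}$, some vertex of level $i$ has an arc to each member of $X$.

The instance $\mathcal I'$ consists of exactly the following facts, where $u,v$ range over vertices:

- $\mathsf{Arc}(u,v)$ for each arc of the digraph;
- $\mathsf{Node}(u)$ for all $u$, $\mathsf{First}(u)$ for $u$ of level $0$, and $\mathsf{Last}(u)$ for $u$ of level $n$;
- $\mathsf{Next}(u,v)$ whenever $\mathrm{level}(v)=\mathrm{level}(u)+1$;
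- $\mathsf{Row}(z_{u,v},u)$ and $\mathsf{Col}(z_{u,v},v)$, with a fresh element $z_{u,v}$ for every pair $(u,v)$.

**Claim 1.** $\mathcal I'\not\models Q$.

*Proof.* As $\mathsf{On}\notin\mathcal I'$, only $\mathsf{King}$ could hold. We show by induction on derivations that if $K(z_{u,v})$ is derived, then $u$ has a walk of length two to a vertex of each level $j$ with $1\le j\le\mathrm{level}(v)$.

For rule (4) this is vacuous, since $\mathrm{level}(v)=0$. For rule (5), note that each cell has a unique row and a unique column. So the rule passes from some $z_{u,v}$ to some $z_{u,v'}$ with $\mathrm{level}(v')=\mathrm{level}(v)+1$, and its body supplies a walk of length two from $u$ to $v'$.

Rule (6) requires $\mathrm{level}(v)=n$. Then $u$ would reach $n>k^2$ different vertices by walks of length two, contrary to (a). ∎

Call a partial map $f$ from $\{0,\dots,n\}$ to the vertices a *lift* if each $f(i)$ has level $i$ and any two of its values are joined by an arc in at least one direction. Equal values are joined by their loop. Restrictions of lifts are lifts. By (b), a lift defined on fewer than $k$ points can be extended to any further point.

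**Claim 2.** *Suppose the fact $A(\bar a)$ is derivable from $\mathbf V(\mathcal I)$ by the rules of $R$, and $f$ is a lift defined on the entries of $\bar a$. Then $A(f(\bar a))$ is derivable from $\mathbf V(\mathcal I')$ by these rules.*

*Proof.* We use induction on the derivation. The facts of $\mathbf V(\mathcal I)$ are the chain facts and the facts $S(i,j)$. The chain facts are preserved because $f$ respects levels. The fact $S(f(i),f(j))$ is in $\mathbf V(\mathcal I')$ because this pair has a cell and an arc in some direction.

Now let $A(\bar a)$ be the head of an instantiated rule of $R$, and let $B$ be the set of elements occurring in that instantiation. Then $|B|\le k$. Restrict $f$ to the entries of $\bar a$, and extend the restriction one point at a time to a lift $g$ with domain $B$. By induction, the $g$-images of all the body facts are derivable from $\mathbf V(\mathcal I')$. The same rule then derives $A(g(\bar a))=A(f(\bar a))$. ∎

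Applying Claim 2 to $\mathsf{Goal}$ and the empty lift gives $\mathbf V(\mathcal I')\models R$. Together with Claim 1, this contradicts the assumption that $R$ is a rewriting. ∎

**Remark.** The proof also excludes rewritings that use equalities, inequalities or constants. Lifts are injective, so they preserve equalities and inequalities. For constants, choose the elements of both instances to be different from them, and let every lift fix them.

## 6 Conclusion

Both negative theorems of [3] for MDL queries and UCQ views follow from Lemma 1, the first by way of tilings and the second by way of kings. Our example does not settle the question, raised in [3], of whether stratified Datalog always suffices for rewritings in this setting. Like the example given there, it has a stratified rewriting. By $(*)$ with $\mathcal I=\mathcal I'$, one such rewriting is

$$\mathsf{King}\vee\bigl(\mathsf{Chain}\wedge\forall x\forall y\,(\mathsf{Node}(x)\wedge\mathsf{Node}(y)\to S(x,y))\bigr).$$

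## Appendix: Finite variants

Both theorems remain true when the definitions range over finite instances only. The proofs of Lemma 1 and Theorem 1 apply unchanged, since they introduce no infinite instance.

In Theorem 2, monotonic determinacy over all instances implies it over finite ones. For non-rewritability, $\mathcal I$ is already finite. A derivation of $\mathsf{Goal}$ by $R$ from $\mathbf V(\mathcal I')$ uses finitely many view facts, and each is witnessed by finitely many facts of $\mathcal I'$. These witnesses form a finite instance $\mathcal I''\subseteq\mathcal I'$ with $\mathbf V(\mathcal I'')\models R$. Since $Q$ is monotone, Claim 1 gives $\mathcal I''\not\models Q$. Hence $R$ is not a rewriting over finite instances either.
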